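# Sharp threshold for fragmented superradiance of a Bose gas in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations with a few orbitals indicate that a superradiant Bose gas fragments when it is pumped strongly. We prove this for the one-dimensional many-body Schrödinger equation coupled to a cavity field, with no truncation of the orbital basis. We take the atom number $N$ to infinity with a fixed number of occupied wells. The gas stays condensed if and only if the tunneling action, which is proportional to the pump rate, lies below $2\ln N+\frac32\ln\ln N$ by a diverging amount. We obtain all macroscopic natural occupations throughout the crossover and prove that the variance of single-shot interference fringes detects it.

---

A driven condensate in an optical resonator can order into a lattice and scatter light superradiantly [1,2]. Under stronger driving, the lattice sites lose their mutual coherence [3]. Lode and Bruder [4] studied this regime with three variational orbitals, mainly for $N=100$. They found several macroscopic eigenvalues of the one-body density matrix, called the state *fragmented superradiant*, and observed that the variance of single shots follows the fragmentation. Lin *et al.* [5] connected the effect to the Mott transition. From a Bose-Hubbard model with Gaussian orbitals, they estimated that the threshold grows logarithmically with $N$. Simulations have since been compared quantitatively with experiment [6]. These treatments either keep a few orbitals or assume a lattice model.

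The closest rigorous results concern a static double well with tunneling amplitude $t$. Rougerie and Spehner [7], and Olgiati, Rougerie and Spehner [8], found the ground-state energy up to $o(1)$ and proved that number fluctuations are suppressed. Fragmentation is expected only for $t\lesssim N^{-2}$ [7], on the basis of two-mode and Josephson models [9–11]. It is decided by energies of order $1/N$, which those theorems do not resolve.

In this paper, we control the energy of the cavity system at the scale $1/N$ and derive a chain of quantum rotors from the continuum problem. Rotor models of Josephson junctions are well known [10,12]. What is new is the proof that such a model is asymptotically exact here, together with the resulting threshold and detection criterion.

We use the model and the dimensionless units of Ref. [4]. The bosons have the Hamiltonian

$$H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+\tfrac12x_i^2+V_{\rm cavity}(x_i)\Big]+\lambda_0\sum_{i<l}\delta(x_i-x_l),\tag{1}$$

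where $V_{\rm cavity}=U_0|\alpha|^2\cos^2kx+\eta(\alpha+\alpha^*)\cos kx$. A *steady state* consists of an amplitude $\alpha$ and the ground state $\Psi$ of $H$ such that

$$\alpha=\frac{\eta\Theta}{\Delta_c-U_0B+i\kappa},\qquad \Theta=\Big\langle\sum_i\cos kx_i\Big\rangle,\quad B=\Big\langle\sum_i\cos^2kx_i\Big\rangle .\tag{2}$$

Here $\eta$ is the pump rate and $\kappa$ the loss rate. We fix $k$, $\kappa$, $NU_0$ and a red detuning $\Delta_c<\min(0,NU_0)$.

With $\sigma=\operatorname{sign}\Theta$ and $\Delta=U_0B-\Delta_c$, the cavity potential equals, up to a constant,

$$W=s\,(1-\sigma\cos kx+r\sin^2kx),\qquad s=\frac{2\eta^2|\Theta|\Delta}{\Delta^2+\kappa^2},\quad r=-\frac{U_0|\Theta|}{2\Delta}.\tag{3}$$

From now on $x_j$ denotes its wells. They lie at $jd$ for $\sigma=1$ and at $(j+\frac12)d$ for $\sigma=-1$, where $d=2\pi/k$. The well frequency and the tunneling action are

$$\omega=k\sqrt{s(1+2r)},\qquad S=\int_0^d\!\sqrt{2W}\,dx=\frac{8\sqrt s}{k}I(r),\qquad I(r)=\int_0^1\!\sqrt{1+2ry^2}\,dy .$$

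A subscript $0$ on $\Delta,r,\omega,S$ denotes the value at $|\Theta|=B=N$. These values are explicit in the control parameters.

We fix $\sigma$ and take the limit

$$N\to\infty,\qquad \eta\sqrt N\to\infty,\qquad N\lambda_0\sqrt{\omega_0/2\pi}\to G\in(0,\infty).\tag{4}$$

The pump may grow at any rate. The last condition keeps the interaction energy per atom finite, so that finitely many wells are occupied. Their weights are

$$p_j=\max(0,\mu-\tfrac12x_j^2)/G,\qquad \sum_jp_j=1 ,$$

which defines $\mu$. Let $J$ be the set of the $L$ wells with $p_j>0$. We assume $L\ge2$ and exclude the discrete values of $G$ at which $\mu=\frac12x_j^2$ for some $j$.

Let $w>0$ be the periodic ground state of $-\frac12\partial^2+W$, normalized on one period. Let $w_j$ be its restriction to the cell $I_j=[x_j-\frac d2,x_j+\frac d2]$. In the spirit of Ref. [13], define the tunneling amplitude by

$$\frac1t=2\int_0^d w^{-2}\,dx .$$

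We write $\gamma_{ij}=\langle w_i|\rho^{(1)}|w_j\rangle/N$ for the one-body density matrix in these orbitals. The excited fraction $F$ is one minus the largest eigenvalue of $\rho^{(1)}/N$.

The rotor Hamiltonian is

$$H_R=\frac G2\sum_{j\in J}(m_j^2-2\xi_jm_j)+2\tau\sum_{j,j+1\in J}\sqrt{p_jp_{j+1}}\,\big[1-\cos(\theta_j-\theta_{j+1})\big].\tag{5}$$

It acts on functions of integers $m_j$ with $\sum_jm_j=0$, and $e^{i\theta_j}$ raises $m_j$ by one. The offsets $\xi_j$ are bounded and are fixed by the energies of isolated cells, see Eq. (S13). They converge along subsequences.

**Theorem.** *In the limit (4), there are steady states for all large $N$ with $\sigma\Theta/N=1-O(1/\omega)$ and $B/N=1-O(1/\omega)$. They are superradiant, with $|\alpha|^2\simeq\eta^2N^2/(\Delta_0^2+\kappa^2)$. For every such sequence of states,*

$$t=4(1+2r)\sqrt{s\omega/\pi}\;e^{-S}\,[1+o(1)],\qquad S=S_0+O(1),\tag{6}$$

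*and all but $o(N)$ atoms occupy the orbitals $w_j$, $j\in J$. Moreover:*

*(a) If $N^2t\to\infty$, then $\gamma_{ij}\to\sqrt{p_ip_j}$ and $F\to0$.*

*(b) If $N^2t\to\tau<\infty$ and the offsets converge, every limit point of $\gamma$ has the form*

$$\gamma_{ij}=\sqrt{p_ip_j}\,\langle\varphi|\cos(\theta_i-\theta_j)|\varphi\rangle ,\tag{7}$$

*where $\varphi\ge0$ is a ground state of $H_R$. This state is unique for $\tau>0$. The matrix (7) has rank $L$, so exactly $L$ natural occupations are macroscopic.*

*(c) If $\tau=0$, then $\liminf F\ge\frac12(1-\max_jp_j)$. If in addition the ground state of $H_R$ is nondegenerate, the occupied fractions tend to the $p_j$.*

The proof is given in the Supplementary Information.

The theorem locates the onset of fragmentation. By Eq. (6), $\ln(N^2t)=2\ln N+\frac32\ln S_0-S_0+O(1)$. Therefore **$F\to0$ if and only if $\sqrt N(\eta-\eta_{\rm f})\to-\infty$**, where

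$$\boxed{\ \sqrt N\,\eta_{\rm f}=\frac{k}{8I(r_0)}\sqrt{\frac{\Delta_0^2+\kappa^2}{2\Delta_0}}\;\Big(2\ln N+\tfrac32\ln\ln N\Big).\ }\tag{8}$$

The crossover has width of order one in $\sqrt N\eta$, so its relative width vanishes like $1/\ln N$. For $|\Delta_c|\gg\kappa,N|U_0|$, the coefficient of $\ln N$ is $k\sqrt{2|\Delta_c|}/8$. The Gaussian estimate in Eq. (17) of Ref. [5] has $\pi^2$ in place of $8$. That estimate holds $N\lambda_0$ fixed instead of $G$, a difference which affects it only at order $\ln\ln N$.

The theorem also counts the fragments. For $\sigma=1$ there are three when $d^2/2<G<5d^2$. With $k=4.9$, as in Ref. [4], this range is about $0.82<G<8.2$.

For $\sigma=-1$ and $G<2d^2$ there are two fragments, and $H_R$ is a single Josephson junction. In terms of the Mathieu characteristic values $a_0$ and $b_1$,

$$F\to\tfrac12+\tfrac14a_0'(2\tau/G)\quad(N\text{ even}),\qquad F\to\tfrac12+\tfrac14b_1'(2\tau/G)\quad(N\text{ odd}).\tag{9}$$

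At $\tau=0$ these limits are $\frac12$ and $\frac14$. A single atom shared between the wells thus changes the occupations macroscopically, and the bound in (c) is attained.

We now turn to detection. A single shot of the momentum distribution [14] yields momenta $k_1,\dots,k_N$. Define its fringe amplitudes and their total shot-to-shot variance by

$$\mathcal B_l=\frac1N\sum_ie^{ildk_i},\qquad \mathcal V=2\sum_{l=1}^{L-1}\big(\langle|\mathcal B_l|^2\rangle-|\langle\mathcal B_l\rangle|^2\big).$$

This is a version of the image variance of Ref. [4] with the single-well envelope removed. We prove that $\mathcal V\to0$ if and only if $F\to0$, and that

$$F\ge\frac{\mathcal V}{2(L-1)}-o(1)\quad\text{for all }L,\qquad \mathcal V=2F(1-F)+o(1)\quad\text{for }L=2.\tag{10}$$

For two wells, the variance therefore determines the fragmentation.

The proof never computes the energy of a well to order $1/N$. We cut the line at the barrier tops and use the exact interacting ground states of the cells. Only two fine properties of these states are needed: the second difference of their energy in the atom number, and their coherence far under the barrier. Rejoining the cells then gives matching upper and lower energy bounds.

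In conclusion, fragmented superradiance occurs in the untruncated many-body problem, with the threshold (8), the occupations (7) and the signature (10). The results are asymptotic and give no error bars at a specified $N$. As in Ref. [4], the cavity field is a coherent amplitude and the atoms are in their ground state. Photon noise, dynamical stability and a diverging number of occupied wells are not treated.

---

# Supplementary Information

Section I constructs the steady states and treats the one-body problem. Section II studies many atoms in one cell, Sec. III couples the cells and completes the proof of the theorem, and Sec. IV treats single shots.

We replace $V_{\rm cavity}$ by $W$ and write $\lambda=\lambda_0$. The constants $C,c>0$ do not depend on $N$. By Eq. (4), $\lambda N\sqrt\omega\le C$. Operator relations are understood as quadratic forms.

## I. Cavity field and one-body problem

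### A. Steady states

Let $(\sigma\Theta/N,B/N)$ range over $[1-\epsilon,1]^2$. We have $\Delta_0>0$ and $1+2r_0=-\Delta_c/\Delta_0>0$. For small fixed $\epsilon$, it follows that $s$ is of order $N\eta^2$ and that $W\ge cs(1-\sigma\cos kx)$ on the whole square.

The ground state of $H$ is positive and nondegenerate, so it depends continuously on $(\Theta,B)$. Placing all atoms in one Gaussian gives the energy bound $E\le CN\omega$. All terms of $H$ are nonnegative, and $s$ is of order $\omega^2$. Hence the ground-state averages per atom of $1-\sigma\cos kx$ and of $\sin^2kx$ are $O(1/\omega)$.

Recomputing $(\Theta,B)$ from the ground state thus maps the square continuously into itself. Brouwer's theorem gives a steady state with the stated properties. At such a state $s$ has relative deviation $O(1/\omega)$ from its value at $|\Theta|=B=N$, and $r=r_0+O(1/\omega)$. This gives $S=S_0+O(1)$.

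### B. Orbitals in a cell

Consider $h_0=-\frac12\partial^2+W$ on $I_j$ with Neumann conditions. Its ground state is $w$, with energy $e_0$. We use the harmonic approximation at a single nondegenerate minimum [15]. It states that $e_0\simeq\omega/2$, that the gap is $\simeq\omega$, and that $w$, rescaled to the length $\omega^{-1/2}$, converges to the oscillator ground state. The convergence holds in $H^1$ because the energies converge. In particular,

$$w(x_j)^2\simeq\sqrt{\omega/\pi},\qquad \lambda N\int w^4\to G .$$

The gap and the inequality $\|f\|_\infty^2\le\|f\|^2/d+2\|f\|\|f'\|$ give

$$\omega\|f\|^2+\sqrt\omega\,\|f\|_\infty^2\le C\langle f,(h_0-e_0)f\rangle\qquad(f\perp w).\tag{S1}$$

This also holds for vector-valued $f$. It remains true if a uniformly bounded potential is added to $h_0$, with the new ground state and energy in place of $w$ and $e_0$.

The set $\{W<e_0\}$ is an interval around $x_j$. The equation $w''=2(W-e_0)w$ and the Neumann conditions therefore imply that $w$ decreases away from $x_j$. Hence

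$$\Gamma(x)=w(x)^2\Big|\int_{x_j}^xw^{-2}\Big|\le d/2 .$$

At any fixed distance from $x_j$ we have $W-e_0\ge cs$. Comparison with a hyperbolic cosine then shows $w(x)/w(y)\to0$ for fixed $0<|y-x_j|<|x-x_j|$. By dominated convergence, $\|\Gamma\|_2\to0$.

Suppose that $-(w^2z')'\le w^2f$ with $f\ge0$, when tested against nonnegative functions in $H^1(I_j)$. For $x>x_j$, take the test function equal to $\int_{x_j}^{\min(x,y)}w^{-2}$ for $y>x_j$ and to zero otherwise. Treat $x<x_j$ symmetrically. This gives

$$z(x)\le z(x_j)+\int\Gamma f\le z(x_j)+o(1)\|f\|_2 .\tag{S2}$$

**Lemma 1.** *If $u>0$ is the normalized Neumann ground state of $h_0+V_1$ with $|V_1|\le C$, then $u/w\to1$ uniformly on the cell.*

*Proof.* We have $\langle u,(h_0-e_0)u\rangle\le C$, so (S1) gives $z(x_j)\to1$ for $z=u/w$. Also $|(w^2z')'|\le Cw^2z$. Equation (S2) yields $\sup z\le1+o(1)+o(1)\sup z$. Applying (S2) to $-z$ gives the lower bound. ∎

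### C. Tunneling amplitude

Shift the well to $0$ and put $b=d/2$. Let

$$f=2\sqrt s\,\sin\tfrac{kx}2\sqrt{1+2r\cos^2\tfrac{kx}2},\qquad f_1=\frac{f'-\omega}{2f}.$$

Then $f^2=2W$, and $f_1$ is smooth on $(-d,d)$ and independent of $s$. The function $g=(\omega/\pi)^{1/4}\exp[-\int_0^x(f+f_1)]$ satisfies

$$(h_0-\omega/2)g=\tfrac12(f_1'-f_1^2)g .$$

On $[0,b]$, add to $g(x)$ the function $g(d-x)$ multiplied by a fixed smooth cutoff that vanishes near $0$ and equals one near $b$. Extend the sum evenly. Where the cutoff varies, $g(d-x)/g(x)$ is exponentially small. The result is thus a positive Neumann eigenfunction of $h_0$ plus a bounded potential, and its norm tends to one. By Lemma 1 it equals $w[1+o(1)]$.

Put $\beta=f(b)=2\sqrt s$. We conclude that $w(b)\simeq2g(b)$ and

$$\frac{w(b+y/\beta)}{w(b)}\to\cosh y\quad\text{locally uniformly},\qquad t\simeq\tfrac14\beta w(b)^2 .\tag{S3}$$

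The second relation uses dominated convergence, since $g(b-y/\beta)\ge c\,g(b)e^{cy}$ for $0\le y\le\beta b$.

Finally, as $\epsilon\to0$,

$$\int_\epsilon^b\frac\omega f=\ln\frac{4\sqrt{1+2r}}{k\epsilon}+o(1),\qquad \int_\epsilon^b\frac{f'}f=\ln\frac\beta{\omega\epsilon}+o(1).$$

Thus $g(b)^2=2(1+2r)\sqrt{\omega/\pi}\,e^{-S}$, which proves Eq. (6).

## II. Many atoms in one cell

In this section the cell belongs to a fixed finite set, and $h=h_0+\frac12x^2$. Let $E_n$ and $\Psi_n>0$ be the exact Neumann ground-state energy and wave function of $n$ atoms in the cell. By positivity, $E_n$ is also the lowest energy without Bose symmetry. On the $n$-atom space, let $q=H-E_n$. Estimates are uniform in $1\le n\le N$ unless stated otherwise.

### A. Excitation gap

Let $u>0$ minimize $\langle u,hu\rangle+\frac12\lambda n\int u^4$ at unit norm. It is the ground state, with eigenvalue zero, of $h_u=h+\lambda nu^2-\mu_u$. Comparison with $w$ and (S1) give $\|u\|_\infty^2\le C\sqrt\omega$. Hence $\lambda Nu^2\le C$, and both Lemma 1 and (S1) apply. From $\langle w,h_uu\rangle=0$ we get

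$$\mu_u=e_0+\tfrac12x_j^2+Gn/N+o(1).\tag{S4}$$

As in Bogoliubov theory (see, e.g., Ref. [16]), split the field operator as $\psi(x)=u(x)a+\psi_\perp(x)$. Write $\psi_\perp(f)=\int f\psi_\perp$, and define

$$\mathcal N=\int\psi_\perp^\dagger\psi_\perp,\quad K=\int\psi^\dagger h_u\psi,\quad Q=\lambda\int\psi_\perp^{\dagger2}\psi_\perp^2,\quad Y=\int u^2\psi_\perp^2 .$$

The one-body gap gives $K\ge c\omega\mathcal N$. Let $E^{u}_{n'}$ be the energy of the product state $u^{\otimes n'}$.

**Lemma 2.** *For $n'\in\{n-1,n,n+1\}$, we have $E_{n'}=E^u_{n'}+O(1)$. The gap above $E_{n'}$ is at least $c\omega$, and on the $n'$-atom space*

$$q\ge(1-C/\omega)K+\tfrac14Q-C .\tag{S5}$$

*Proof.* Let $f_\nu$ be the real excited eigenfunctions of $h_u$, with eigenvalues $\varepsilon_\nu$. By (S1), $\sum_\nu f_\nu(x)^2/\varepsilon_\nu\le C/\sqrt\omega$. Hence $\sum_\nu\|u^2f_\nu\|^2/\varepsilon_\nu\le C$. Since $Y=\sum_\nu\psi_\perp(u^2f_\nu)\psi_\perp(f_\nu)$, the Cauchy-Schwarz inequality gives

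$$|\langle\Xi,Y\Xi'\rangle|\le C\|(\mathcal N+1)^{1/2}\Xi\|\,\|K^{1/2}\Xi'\| .\tag{S6}$$

Insert the splitting of $\psi$ in $H$ and use $a^\dagger a=n'-\mathcal N$:

$$H=E^u_{n'}+K+O(\mathcal N)+\lambda\Big[a^\dagger(a^\dagger a-n)\psi_\perp(u^3)+\tfrac12a^{\dagger2}Y+\text{h.c.}\Big]+\frac\lambda2\int|2ua\psi_\perp+\psi_\perp^2|^2 .$$

Here $|A|^2=A^\dagger A$. The first term in brackets is bounded by $C(\mathcal N+1)$, because $|a^\dagger a-n|\le\mathcal N+2$ and $\lambda N\|u^3\|\le C$. The second is bounded by $C(\mathcal N+1+K/\omega)$, by (S6) and $\lambda N\le C/\sqrt\omega$. The last term of $H$ is at least $Q/4-C\mathcal N$. Therefore

$$H\ge E^u_{n'}+(1-C/\omega)K+Q/4-C .$$

We also have $E_{n'}\le E^u_{n'}$, and $K\ge c\omega$ on the complement of $u^{\otimes n'}$. The min-max principle gives all the claims. ∎

Together with (S4), this implies

$$E_n=n(e_0+\tfrac12x_j^2)+\frac{Gn^2}{2N}+o(N).\tag{S7}$$

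### B. Charging energy

**Lemma 3.** *For fixed $\epsilon>0$ and $\epsilon N\le n\le N$,*

$$E_{n+1}-E_n=\mu_u+o(1),\qquad E_{n+1}-2E_n+E_{n-1}=\frac{G+o(1)}N .$$

*Proof.* We show that $a\Psi_n$ and $a^\dagger\Psi_n$ are accurate trial states. Define

$$X=[a,H]-\mu_ua=\lambda\int u\,\psi^\dagger\psi^2-\lambda n\int u^3\psi .$$

Expanding the field gives

$$\begin{aligned}X/\lambda={}&(2a^\dagger a-n)\psi_\perp(u^3)+\psi_\perp(u^3)^\dagger a^2\\&+\|u\|_4^4\,(a^\dagger a-n)a+2a\int u^2\psi_\perp^\dagger\psi_\perp+a^\dagger Y+\int u\,\psi_\perp^\dagger\psi_\perp^2 .\end{aligned}$$

Put $\|\Xi\|_*^2=\langle\Xi,(q+1)\Xi\rangle$. By (S5), this norm controls $\omega\mathcal N$, $K$ and $Q$ in the three sectors. We bound the contributions to $\langle\Xi,X\Xi'\rangle$ for $\|\Xi\|_*=\|\Xi'\|_*=1$:

- The first two are at most $C\lambda N\|u^3\|/\sqrt\omega\le C/\sqrt\omega$.
- The third and fourth are at most $C\lambda\sqrt{\omega N}\le C/\sqrt N$.
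- The fifth is at most $C\lambda\sqrt N\le C/\sqrt N$, by (S6).
- The sixth is at most $\sqrt\lambda\,\|u\|_\infty\|\mathcal N^{1/2}\Xi\|\|Q^{1/2}\Xi'\|\le C/\sqrt N$.

Thus

$$|\langle\Xi,X\Xi'\rangle|\le\delta\,\|\Xi\|_*\|\Xi'\|_*,\qquad \delta=C(\omega^{-1/2}+N^{-1/2})\to0.\tag{S8}$$

The definition of $X$ gives

$$(H-E_n+\mu_u)a\Psi_n=-X\Psi_n,\qquad (H-E_n-\mu_u)a^\dagger\Psi_n=X^\dagger\Psi_n .$$

By Lemma 2, $E_{n\pm1}-E_n\mp\mu_u=O(1)$, while the gaps diverge. Test each equation with the part of its trial vector orthogonal to the ground state. By (S8), that part has $\|\cdot\|_*\le C\delta$. So the form $q$ is $O(\delta^2)$ on both $a\Psi_n$ and $a^\dagger\Psi_n$.

Now test with the trial vectors themselves. With expectations in $\Psi_n$ and $n_0=\langle a^\dagger a\rangle=n-O(1)$,

$$E_n-E_{n-1}=\mu_u+\frac{\langle a^\dagger X\rangle+O(\delta^2)}{n_0},\qquad E_{n+1}-E_n=\mu_u+\frac{\langle Xa^\dagger\rangle+O(\delta^2)}{n_0+1}.$$

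Equation (S8) gives $|\langle a^\dagger X\rangle|\le C\delta\sqrt N$. Since $\langle\mathcal N\rangle\le C$,

$$\langle[X,a^\dagger]\rangle=2\lambda\int u^2\langle\psi^\dagger\psi\rangle-\lambda n\int u^4=\frac{Gn}N+o(1).$$

The first claim follows. Subtracting the two energy differences gives $[G+o(1)]/N+O(\delta^2/N+\delta N^{-3/2})$, which is the second. ∎

### C. Coherence under the barrier

Tunneling depends on a region of exponentially small density, so we need a relative estimate there.

**Lemma 4.** *Uniformly for $x$ in the cell,*

$$\|\Psi_n(x,\cdot)-w(x)\Psi_{n-1}\|=o(1)\,w(x).$$

*Proof.* Put $\Phi(x)=\Psi_n(x,\cdot)$ and $\mu_n=E_n-E_{n-1}$. Repulsion and the trial function $w\otimes\Psi_{n-1}$ give $e_0\le\mu_n\le e_0+C$.

Drop the interaction of the first atom with the others. This shows that $h_0-e_0$ for that atom, and $q$ for the other $n-1$ atoms, both have expectation at most $C$ in $\Psi_n$. Lemma 2, (S1) and positivity then give

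$$\|\Phi(x_j)/w(x_j)-\Psi_{n-1}\|\to0 .\tag{S9}$$

Next, $\|\Phi\|$ is a subsolution, as in Ref. [17]. To see this, test the Schrödinger equation with $\chi(x)\Phi(x)/\|\Phi(x)\|$ for $\chi\ge0$. Use $\|\Phi'\|\ge|\,\|\Phi\|'|$, repulsion, and the lower bound $E_{n-1}$ for the other atoms. The result is $(h-\mu_n)\|\Phi\|\le0$.

So $z=\|\Phi\|/w$ satisfies $-(w^2z')'\le Cw^2z$. Equations (S2) and (S9) give $z\le1+o(1)$.

For the overlap $y=\langle\Psi_{n-1},\Phi\rangle/w$, projection of the Schrödinger equation on $\Psi_{n-1}$ gives

$$(h-\mu_n)(wy)=-\Sigma,\qquad \Sigma(x)=\lambda(n-1)\langle\Psi_{n-1}(x,\cdot),\Psi_n(x,x,\cdot)\rangle\ge0 .$$

The bound on $z$ for $n-1$ atoms gives $\Sigma/w\le2\lambda(n-1)\|\Psi_n(x,x,\cdot)\|$. The interaction energy is at most $E_n-ne_0\le Cn$, so

$$\lambda(n-1)\int\|\Psi_n(x,x,\cdot)\|^2dx\le C .$$

Hence $\|\Sigma/w\|_2\le C$. Since $0\le y\le z$, we have $(w^2y')'\le w^2(C+2\Sigma/w)$. Applying (S2) to $-y$ and using (S9) yields $y\ge1-o(1)$. Finally,

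$$\|\Phi/w-\Psi_{n-1}\|^2=z^2-2y+1=o(1).\qquad∎$$

### D. Energy cost of boundary values

Let $b_\pm$ be the ends of the cell. Define $a_j=\int w_j\psi$ and $D_j^\pm=\psi(b_\pm)/w(b_\pm)-a_j$, with boundary values taken from inside.

**Lemma 5.** *For states $\Xi$ with at most $N$ atoms in the cell,*

$$2t\sum_\pm\|D_j^\pm\Xi\|^2\le[1+o(1)]\langle\Xi,q\Xi\rangle+o(tN)\|\Xi\|^2 .$$

*Proof.* It suffices to fix the atom number $n$. For $f\perp u$ put $z=f/u$, so that $\langle f,h_uf\rangle=\frac12\int u^2|z'|^2$. By Lemma 1, $\int u^{-2}\simeq1/(4t)$ on each half of the cell. The Cauchy-Schwarz inequality on the two halves gives

$$2t\sum_\pm|z(b_\pm)-z(x_j)|^2\le[1+o(1)]\langle f,h_uf\rangle .$$

By (S1), $|z(x_j)|^2\le C\langle f,h_uf\rangle/\omega$. Since $t\to0$, the term $z(x_j)$ can be dropped. In second quantization,

$$2t\sum_\pm|\psi_\perp(b_\pm)|^2/w(b_\pm)^2\le[1+o(1)]K.\tag{S10}$$

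By Lemma 1, $D_j^\pm-\psi_\perp(b_\pm)/w(b_\pm)$ has norm $o(\sqrt N)$. By Lemma 4, $\|D_j^\pm\Psi_n\|=o(\sqrt N)$. If $\Xi'$ is the part of $\Xi$ orthogonal to $\Psi_n$, we therefore have

$$\|D_j^\pm\Xi\|\le\|\psi_\perp(b_\pm)\Xi'\|/w(b_\pm)+o(\sqrt N)\|\Xi\| .$$

On $\Xi'$, the gap and (S5) give $K\le(1+C/\omega)q$. Combining this with (S10) proves the claim. ∎

## III. Coupling the cells

Allow wave functions to jump at all barrier tops. Let $n_j$ be the atom number and $E_j(n_j)$ the ground-state energy in cell $j$. The energy form becomes

$$H=\mathcal E(\vec n)+q,\qquad \mathcal E(\vec n)=\sum_jE_j(n_j),\quad q=\sum_jq_j\ge0 .$$

The physical problem is its restriction to functions without jumps. Let $|\vec n\rangle$ be the product of the cell ground states. Let $\vec n^*$ minimize $\mathcal E$ at total atom number $N$, with minimum $E_*$.

### A. Energy of the occupation numbers

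For $j\notin J$ we have $E_j(n)\ge n(e_0+\mu+c)$. For distant cells this follows from the growth of the trap. For the finitely many others, drop the interaction and use (S4) with $n=0$.

Put $N_{\rm out}=\sum_{j\notin J}n_j$. Equation (S7) then gives

$$\mathcal E(\vec n)-E_*\ge\frac G{2N}\sum_{j\in J}(n_j-Np_j)^2+cN_{\rm out}-o(N).\tag{S11}$$

Thus $n_j^*/N\to p_j$. By Lemma 3, adding an atom to an occupied well near this filling costs $e_0+\mu+o(1)$. It follows that $n_j^*=0$ outside $J$, since otherwise moving those atoms into $J$ would lower $\mathcal E$.

For $j\in J$, define

$$m_j=n_j-n_j^*,\qquad \bar\mu_j=\tfrac12\big[E_j(n_j^*+1)-E_j(n_j^*-1)\big].\tag{S12}$$

With $\bar\mu$ the average of the $\bar\mu_j$ over $J$, the offsets are

$$\xi_j=N(\bar\mu-\bar\mu_j)/G .\tag{S13}$$

They sum to zero. Minimality under the transfer of one atom and Lemma 3 give $|\xi_i-\xi_j|\le1+o(1)$, so they are bounded.

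For $|\vec m|\le\epsilon N$ with small fixed $\epsilon$, summing the second differences gives

$$\mathcal E-E_*=\frac G{2N}\sum_{j\in J}\big([1+o(1)]m_j^2-2\xi_jm_j\big)+\sum_{j\notin J}\big[E_j(n_j)-\bar\mu n_j\big].\tag{S14}$$

For larger $|\vec m|$ we use (S11). Together, for all $\vec n$,

$$\mathcal E-E_*\ge cN_{\rm out}+(c|\vec m|^2-C)/N .\tag{S15}$$

### B. Lower bound

From here on, bond sums run over the $L+1$ barriers adjacent to an occupied well. Put

$$T=\sum_{\rm bonds}(\sqrt{p_j}-\sqrt{p_{j+1}})^2 .$$

The physical ground state has no jumps, so $(a_j-a_{j+1})\Psi=(D_{j+1}^--D_j^+)\Psi$. Its squared norm is at most $2\|D_{j+1}^-\Psi\|^2+2\|D_j^+\Psi\|^2$, and also at most $2N$. Lemma 5 gives

$$E\ge\langle\mathcal E\rangle_\Psi+t\sum_{\rm bonds}\|(a_j-a_{j+1})\Psi\|^2-o(tN).\tag{S16}$$

### C. Upper bound

**Lemma 6.** *If $tN\le\omega$, then for every fixed, real, normalized $\varphi(\vec m)$ of finite support,*

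$$E\le E_*+tNT+N^{-1}\langle\varphi,H_R\varphi\rangle+o(tN+N^{-1}),\tag{S17}$$

*where $H_R$ is taken at $\tau=N^2t$. If $tN>\omega$, then $E\le E_*+tN[T+o(1)]$.*

*Proof.* Let $\ell(x)$ be $\beta$ times the distance from $x$ to the nearest of the $L+1$ barrier tops. Fix $M>0$, which is sent to infinity after $N$. Constants may depend on $M$ and $\varphi$. We call $\{\ell\le M+1\}$ the layer. By (S3),

$$N\int_{\rm layer}w^2\le CP,\qquad P=tN/\beta^2 .$$

Near a barrier top $b$, define $\zeta_b=\pm\frac12(1-\tanh\ell/\tanh M)$ for $\ell<M$, with the plus sign on the left. Set $\zeta_b=0$ elsewhere. Again by (S3), with derivatives taken on each side separately,

$$\tfrac12\int w^2\zeta_b'^2=t\,[\coth M+o(1)].\tag{S18}$$

*The case $tN\le\omega$.* Here $P\to0$, because $\beta$ is of order $\omega$. Put $\Xi=\sum_{\vec m}\varphi(\vec m)|\vec n^*+\vec m\rangle$. Let $A_j$ act on $|\vec n\rangle$ by lowering $n_j$ and multiplying by $\sqrt{n_j}$. Lemma 4 says that, for $x\in I_j$,

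$$\psi(x)\Xi=w(x)A_j\Xi+R(x),\qquad \|R(x)\|=o(\sqrt N)\,w(x).\tag{S19}$$

With $\vartheta=\max(0,1-\ell/M)$, define the $(N-1)$-atom vector

$$Z(x)=w(x)\sum_{\rm bonds}\zeta_b(x)(A_{j+1}-A_j)\Xi-\vartheta(x)R(x).$$

Then $\psi(x)\Xi+Z(x)$ tends to $\frac12w(b)(A_j+A_{j+1})\Xi$ from both sides of $b$.

Let $Z_i$ be the $N$-atom function obtained by using the position of atom $i$ as the argument $x$. Let $\ell_2$ be the second smallest value of $\ell$ among the atoms, and put $\chi=\min(1,\max(0,\ell_2-M))$. Our trial state is

$$\widetilde\Xi=\chi\Big(\Xi+N^{-1/2}\sum_iZ_i\Big).$$

Where $\chi\ne0$, at most one atom has $\ell<M$. Hence $\widetilde\Xi$ has no jumps, and the functions $\chi Z_i$ have disjoint supports. The state is symmetric, and $\|\widetilde\Xi-\Xi\|^2\le CP$.

We first bound the cost of $\chi$. On each product of cells,

$$q[f]:=\langle f,qf\rangle=\tfrac12\int\Omega^2|\nabla(f/\Omega)|^2 ,$$

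where $\Omega$ is the product of the cell ground states. This holds for nonsymmetric $f$ as well, and it implies

$$q[\chi f]^{1/2}\le q[f]^{1/2}+\|f\nabla\chi\| .$$

We have $|\nabla\chi|\le\beta$, and $\nabla\chi$ vanishes unless two atoms are in the layer. Let $\Pi$ be the indicator that at least one of $N-1$ atoms is in the layer. Lemma 4 bounds the density in $|\vec n\rangle$ by $CNw^2$, so $\|\Pi A_j\Xi\|^2\le CNP$. With (S19),

$$\int_{\rm layer}\big(\|\Pi\psi(x)\Xi\|^2+\|\Pi Z(x)\|^2\big)dx\le CP^2+o(P)=o(P).$$

Thus $\|\Xi\nabla\chi\|^2$ and $\|Z_1\nabla\chi\|^2$ are $o(tN)$. Since $q[\Xi]=0$,

$$q[\widetilde\Xi]^{1/2}\le q[Z_1]^{1/2}+o(\sqrt{tN}).$$

Next we evaluate the two parts of $Z_1$. In one cell,

$$q[\zeta w\otimes\Psi_{n-1}]=\tfrac12\int w^2\zeta'^2+\int\zeta^2w^2\big(\tfrac12x^2+e_0-\mu_n+\lambda\rho_{n-1}\big),$$

where $\rho_{n-1}$ is the density of $\Psi_{n-1}$. The last bracket is bounded, by Lemma 4. Different occupation sectors are orthogonal for $q$. By (S18), the first part of $Z_1$ therefore has energy

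$$t\coth M\sum_{\rm bonds}\|(A_{j+1}-A_j)\Xi\|^2+o(tN).$$

For the part $\vartheta R$, put $f=\Psi_n-w\otimes\Psi_{n-1}$. The localization identity and $q\Psi_n=0$ give

$$q[\vartheta f]=\tfrac12\|\vartheta'f\|^2-\Big\langle\vartheta^2f,\Big(\tfrac12x^2+e_0-\mu_n+\lambda\sum_l\delta(x-y_l)\Big)w\otimes\Psi_{n-1}\Big\rangle ,$$

where the $y_l$ are the other coordinates. The contact term containing $\Psi_n$ is negative and can be dropped. By Lemma 4, the rest is at most $[C+o(\beta^2)]\int_{\rm layer}w^2$. Hence $q[\vartheta R]=o(tN)$.

Finally, $\mathcal E-E_*$ is $O(1/N)$ on the sectors present in $\Xi$, and $O(1)$ on those present in $\widetilde\Xi-\Xi$. Passing from $\Xi$ to $\widetilde\Xi$ changes its expectation by $O(\sqrt P/N+P)=o(tN+1/N)$. Also

$$\|(A_{j+1}-A_j)\Xi\|^2=N\big[p_j+p_{j+1}-2\sqrt{p_jp_{j+1}}\,\langle\cos(\theta_j-\theta_{j+1})\rangle_\varphi+o(1)\big].$$

Use (S14), normalize, and let $M\to\infty$. This proves (S17).

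*The case $tN>\omega$.* Here a product state suffices. On $I_j$ put $v=\sqrt{n_j^*/N}\,u$, with the orbital $u$ for $n_j^*$ atoms. Let $[v/w]_b$ be the jump of $v/w$ from left to right at $b$. By Lemma 1, it tends to $\sqrt{p_{j+1}}-\sqrt{p_j}$. The function $\tilde v=v+w\sum_b\zeta_b[v/w]_b$ is continuous.

For normalized $f$, the energy of $f^{\otimes N}$ is at most $Ne_0+N\mathcal G(f)$, where

$$\mathcal G(f)=\langle f,(h-e_0)f\rangle+\tfrac12\lambda N\int f^4 .$$

Lemma 2 gives $Ne_0+N\mathcal G(v)=E_*+O(1)$. In each cell, $v$ solves the Neumann equation $(h-e_0+\lambda Nv^2)v=O(1)v$. Expanding around $v$ and using (S18) gives

$$\mathcal G(\tilde v/\|\tilde v\|)=\mathcal G(v)+t\,[T\coth M+o(1)]+O\Big(\int_{\rm layer}w^2\Big).$$

The last term is $o(t)$. Since $tN\to\infty$, the $O(1)$ error in the total energy is $o(tN)$. Letting $M\to\infty$ finishes the proof. ∎

### D. Natural occupations

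Lemma 6 gives $\langle\mathcal E-E_*\rangle+\langle q\rangle=o(N)$ in all cases. By (S11), $n_j/N\to p_j$ in probability. By (S5) and Lemma 1, $\langle n_j-a_j^\dagger a_j\rangle=o(N)$ for $j\in J$. Thus $a_j^\dagger a_j/N\to p_j$ in probability, and only $o(N)$ atoms lie outside the orbitals $w_j$, $j\in J$.

*Proof of (a).* We have $E-E_*\le tN[T+o(1)]$. For $tN\le\omega$ this follows from (S17) by taking $\varphi$ constant on an arbitrarily large box, which makes each $\langle1-\cos(\theta_j-\theta_{j+1})\rangle$ arbitrarily small. Comparison with (S16) gives

$$\sum_{j,j+1\in J}\big(\sqrt{p_jp_{j+1}}-\gamma_{j,j+1}\big)\le o(1).$$

By the Cauchy-Schwarz inequality each term is at least $-o(1)$, so each tends to zero. The vectors $a_j\Psi/\sqrt{Np_j}$, $j\in J$, therefore agree up to $o(1)$. This proves (a).

*Proof of (b).* Now $E-E_*\le C/N$. Equation (S15) and the gap of Lemma 2 give

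$$\Psi=\sum_{\vec m}\varphi_N(\vec m)\,|\vec n^*+\vec m\rangle+o(1),\qquad \varphi_N\ge0,\qquad \sum_{\vec m}|\vec m|^2\varphi_N(\vec m)^2\le C .$$

The sequence $\varphi_N$ is thus precompact in $\ell^2$. Let $\varphi$ be a limit point.

By Lemma 4, $a_j\Psi_n=\sqrt n\,[\Psi_{n-1}+o(1)]$. Since $\|a_j^\dagger\Psi_{n-1}\|\le\sqrt n$, also $a_j^\dagger\Psi_{n-1}=\sqrt n\,[\Psi_n+o(1)]$. Hence, acting on $\Psi$ and up to a vector of norm $o(1)$,

$$a_i^\dagger a_j/N\ \longrightarrow\ \sqrt{p_ip_j}\,e^{i(\theta_i-\theta_j)} .\tag{S20}$$

Equations (S14) and (S16) and Fatou's lemma give

$$\liminf N(E-E_*)\ge\tau T+\langle\varphi,H_R\varphi\rangle .$$

Equation (S17) bounds the limit superior by $\tau T+\inf\operatorname{spec}H_R$. So $\varphi$ is a ground state, and (S20) gives Eq. (7). For $\tau>0$, uniqueness follows from the Perron-Frobenius theorem.

In the phase representation, the quadratic form of (7) at a vector $z\ne0$ is the average of $|\sum_jz_j\sqrt{p_j}e^{i\theta_j}|^2$ with respect to a probability density. A nonzero trigonometric polynomial vanishes only on a null set. The average is therefore positive, and the rank is $L$.

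*Proof of (c).* For $\tau=0$, the state $\varphi$ is supported on the lattice minimizers of a strictly convex quadratic function. If there is only one, Eq. (7) gives $\gamma_{ij}=p_j\delta_{ij}$.

In general, each lattice line generated by moving atoms from $j$ to $i$ contains at most two minimizers. Hence $0\le\langle\cos(\theta_i-\theta_j)\rangle\le\frac12$ for $i\ne j$. So $\gamma$ is bounded entrywise by $\frac12(\sqrt{p_ip_j}+p_j\delta_{ij})$, and its largest eigenvalue is at most $\frac12(1+\max_jp_j)$. ∎

*Two wells.* Here $p_j=\frac12$ and $F\to\frac12(1-\langle\cos\theta\rangle)$, where $\theta$ is the relative phase. By reflection symmetry and Lemma 3, $\vec n^*$ divides the atoms as equally as possible. Up to a constant,

$$H_R=G(m-\xi)^2-\tau\cos\theta ,$$

with $\xi=0$ for even $N$ and $|\xi|=\frac12$ for odd $N$.

This is Mathieu's operator with periodic or antiperiodic boundary conditions. Its lowest eigenvalue is $\frac G4a_0(2\tau/G)$ or $\frac G4b_1(2\tau/G)$, respectively. The Hellmann-Feynman theorem gives Eq. (9). For odd $N$ and $\tau=0$, reflection symmetry of $\Psi$ selects the equal superposition of the two minimizers. This gives $F\to\frac14$, in agreement with (9).

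## IV. Variance of single shots

The fringe amplitude $\mathcal B_l$ is the normal operator $N^{-1}\sum_iU_i$, where $U_i$ translates atom $i$ by $ld$. Its variance is $\|\mathcal B_l\Psi\|^2-|\langle\mathcal B_l\rangle|^2$.

Let $\Lambda_i$ project atom $i$ on the span of the $w_j$, $j\in J$. Section III D shows that $\epsilon_N=\|(1-\Lambda_1)\Psi\|\to0$. Replacing $U_i$ by $U_i\Lambda_i$ changes $\mathcal B_l\Psi$ by at most $\epsilon_N$.

The vectors $(1-\Lambda_i)U_i\Lambda_i\Psi$ have norm at most one. Their mutual scalar products are at most $\epsilon_N^2$ in modulus, because $1-\Lambda_i$ commutes with operators on another atom. Their average thus has squared norm at most $1/N+\epsilon_N^2$. We may therefore replace $U_i$ by $\Lambda_iU_i\Lambda_i$, which gives

$$\mathcal B_l\Psi=\frac1N\sum_{j,j+l\in J}a_j^\dagger a_{j+l}\Psi+o(1).$$

In case (a), the vectors $a_j\Psi/\sqrt{Np_j}$ agree asymptotically and $a_j^\dagger a_j/N\to p_j$. Each term then equals $\sqrt{p_jp_{j+l}}\,\Psi+o(1)$, so $\mathcal V\to0$.

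In case (b), Eq. (S20) shows that the limiting variance of $\mathcal B_l$ is the variance of $\sum_j\sqrt{p_jp_{j+l}}\,e^{i(\theta_j-\theta_{j+l})}$ in the state $\varphi$. For $l=L-1$ there is a single term, and its variance is positive because the phases have a probability density. Since every sequence has a subsequence of type (a) or (b), we conclude that $\mathcal V\to0$ if and only if $F\to0$.

The term connecting wells $i$ and $j$ has variance $p_ip_j-\gamma_{ij}^2$, and each sum has at most $L-1$ terms. In the limit, therefore,

$$\mathcal V\le(L-1)\sum_{i\ne j}(p_ip_j-\gamma_{ij}^2)=(L-1)(1-\operatorname{Tr}\gamma^2)\le2(L-1)F ,$$

where the last step uses $\operatorname{Tr}\gamma^2\ge(1-F)^2$. For $L=2$ the first inequality is an equality, and $1-\operatorname{Tr}\gamma^2=2F(1-F)$. This proves Eq. (10). ∎
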